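\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}'}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short computation of resonant spaces]{A short computation of the resonant spaces of volume preserving Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a volume preserving Anosov flow on a closed 3-manifold, Ceki\'c and Paternain found the dimensions of the spaces of resonant forms at zero. We give a short, self-contained proof of their theorem, flat unitary twists included. It uses only the classical pseudodifferential calculus on ordinary Sobolev spaces, and needs neither anisotropic spaces, meromorphic continuation nor semiclassical analysis. The main point is that one elementary estimate, applied to the flow and to its reverse and inserted in the resolvent identity, bounds the resolvent at zero.
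\end{abstract}

\maketitle

\section{Introduction}

This paper is about the resonant forms at zero of a volume preserving Anosov flow in dimension three. These invariant distributional forms matter because they enter the order of vanishing at zero of the Ruelle zeta function. Their dimensions were found by Dyatlov and Zworski \cite{DZ17} for contact flows and by Ceki\'c and Paternain \cite{CP20} in general. Both computations rest on the spectral theory of Pollicott--Ruelle resonances. We show that this theory can be replaced by a direct argument of about two pages.

Throughout, $M$ is a closed connected manifold with a volume form $\Omega$, and $X$ is a smooth vector field whose flow $\varphi_t$ preserves $\Omega$ and is Anosov, with splitting $TM=\mathbb RX\oplus E_s\oplus E_u$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\mathbb RX\oplus E_u$ and $\mathbb RX\oplus E_s$. Write $\D_{E_u^*}(M;\Omega^k)$ for the complex distributional $k$-forms whose wavefront set lies in $E_u^*$, and put
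\[
\Res_k(0):=\{u\in\D_{E_u^*}(M;\Omega^k):\ \iota_Xu=0,\ \iota_Xdu=0\}.
\]
When $\dim M=3$, the answer involves the first Betti number $b_1(M)$ and the closed 2-form $\omega:=\iota_X\Omega$.

\begin{definition}
Suppose that $\omega=d\tau$ for a smooth 1-form $\tau$. The \emph{helicity} of $X$ is then $\mathcal H(X):=\int_M\tau(X)\,\Omega$. By Stokes' theorem it does not depend on $\tau$.
\end{definition}

The result we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CP20}}]\label{thm:main}
Suppose $\dim M=3$. The spaces $\Res_0(0)$ and $\Res_2(0)$ are one-dimensional, and
\[
\dim\Res_1(0)=\begin{cases}
b_1(M)-1&\text{if }[\omega]\neq0,\\
b_1(M)&\text{if }[\omega]=0\text{ and }\mathcal H(X)\neq0,\\
b_1(M)+1&\text{if }[\omega]=0\text{ and }\mathcal H(X)=0.
\end{cases}
\]
\end{theorem}

The difficulty is concentrated in a statement about functions, which holds in every dimension.

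\begin{theorem}\label{thm:scalar}
\leavevmode
\begin{enumerate}
\item If $f\in C^\infty(M)$ and $\int_Mf\,\Omega=0$, then $Xh=f$ has a solution $h\in\D_{E_u^*}(M)$.
\item If $h\in\D_{E_u^*}(M)$ and $Xh=0$, then $h$ is constant.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:scalar} is known too \cite{G17,DZ17,CP20}. Our contribution is its proof.

\subsection{Earlier work}
The proof in \cite{CP20}, like its model in \cite{DZ17}, imports three substantial results:
\begin{itemize}
\item the meromorphic continuation of the resolvent of $X$, obtained from an escape function and Fredholm theory on anisotropic Sobolev spaces \cite{FS11,DZ16};
\item the wavefront set of the continued resolvent \cite[Proposition 3.3]{DZ16}, obtained from semiclassical propagation, source and sink estimates;
\item the regularity lemma \cite[Lemma 2.3]{DZ17}, obtained from a semiclassical commutator argument and the sharp G\aa rding inequality.
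\end{itemize}
The later extensions to dissipative flows \cite{CP25} and to non-unitary twists \cite{HT26} work within the same theory. We know of no earlier proof of Theorem \ref{thm:main} that avoids it.

We use none of these three results. Let $\rho(\eps)$ be one plus the norm of $(X+\eps)^{-1}\colon H^1\to H^{-1}$ on functions of mean zero. A change of variables at a single large time shows that $(X+\eps)^{-1}f$ is regular away from $E_u^*$, with a bound in terms of $f$ and of its own $H^{-1}$ norm. The adjoint is the resolvent of the reversed flow, so it has the same property away from $E_s^*$. These two cones are disjoint, and hence the resolvent identity gives
\[
\rho(\delta)\le\rho(\eps)+C\eps\rho(\eps)\,\rho(\delta),\qquad 0<\delta<\eps.
\]
The mean ergodic theorem yields $\eps\rho(\eps)\to0$. So the last term can be absorbed, and $\rho$ stays bounded at zero. This proves part (1) of Theorem \ref{thm:scalar}. Part (2) follows from part (1) for $-X$ by one integration by parts.

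Several ingredients are borrowed, although we prove them here. Lemmas \ref{lem:step} and \ref{lem:resolvent} are a form of the radial source estimate \cite{M94,DZ16}. Proving such estimates by a change of variables at a fixed time is an idea found in \cite{BT07,FRS08,GBL}. Lemma \ref{lem:ergodic} is Anosov's ergodicity theorem, proved by a version of Hopf's argument; compare \cite{G17} and the microlocal proofs in \cite[Section 6]{FRS08} and \cite[Appendix A]{L21}. Section \ref{sec:resonant} condenses the cohomological argument of \cite{DZ17,CP20} into one isomorphism. A limiting absorption principle was derived from radial estimates in \cite{DZ19}, but with a sink estimate and a uniqueness lemma as further inputs. The step we have not seen elsewhere is Proposition \ref{prop:bounded}, in which the familiar device of absorbing a term in the resolvent identity makes these inputs unnecessary.

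We do not reprove the results of \cite{CP20} on semisimplicity for 1-forms. Passing from Theorem \ref{thm:main} to the zeta function still requires its meromorphic continuation.

\subsection{Flat unitary twists}
Let $\E\to M$ be a Hermitian vector bundle with a flat unitary connection $A$. Define $\Res_{k,A}(0)$ as above, using $\E$-valued forms and $d_A$ in place of $d$. Let $H^j_A$ be the cohomology of $d_A$ and $b_j(M,\E)$ its dimension. The same proof gives the twisted theorem.

\begin{theorem}[{\cite[Theorem 4.1]{CP20}}]\label{thm:twisted}
Suppose $\dim M=3$. The spaces $\Res_{0,A}(0)$ and $\Res_{2,A}(0)$ have dimension $b_0(M,\E)$, and
\[
\dim\Res_{1,A}(0)=\begin{cases}
b_1(M,\E)-b_0(M,\E)&\text{if }[\omega]\neq0,\\
b_1(M,\E)&\text{if }[\omega]=0\text{ and }\mathcal H(X)\neq0,\\
b_1(M,\E)+b_0(M,\E)&\text{if }[\omega]=0\text{ and }\mathcal H(X)=0.
\end{cases}
\]
Degrees $k=0,2$ are semisimple: if $u\in\D_{E_u^*}(M;\Omega^k\otimes\E)$ satisfies $\iota_Xu=0$ and $\iota_Xd_Au\in\Res_{k,A}(0)$, then $\iota_Xd_Au=0$.
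\end{theorem}

Section \ref{sec:prelim} fixes notation and lists the textbook facts we need. Theorem \ref{thm:scalar} is proved in Section \ref{sec:resolvent}, Theorem \ref{thm:main} in Section \ref{sec:resonant}, and Theorem \ref{thm:twisted} in Section \ref{sec:twists}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Microlocal analysis}
Choose a Riemannian metric with volume form $\Omega$, and let $\Psi^m$ denote the classical pseudodifferential operators of order $m$. An operator $B\in\Psi^m$ has a homogeneous principal symbol $\sigma(B)$ and a wavefront set $\WF(B)$. All cones are regarded as subsets of $T^*M\setminus0$. The operator $\Lambda:=(1+d^*d)^{1/2}\in\Psi^1$ has symbol $|\xi|$. We give $H^k$ the norm $\|v\|_k:=\|\Lambda^kv\|_{L^2}$, so that $H^{-1}$ is dual to $H^1$ under $\langle u,v\rangle=\int_Mu\bar v\,\Omega$.

Besides the rules for composition, adjoints and Sobolev continuity, we use the following facts; see \cite[Sections 8.2 and 18.1]{H} and \cite[Chapters 3, 4 and 7]{GS94}.

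\begin{itemize}
\item[(M1)] \emph{Cutoffs.} For disjoint closed cones $K_0,K_1$ there is a self-adjoint $Z\in\Psi^0$ with $0\le\sigma(Z)\le1$, $\WF(Z)\cap K_0=\emptyset$ and $\WF(1-Z)\cap K_1=\emptyset$. Moreover $\WF(BB')\subset\WF(B)\cap\WF(B')$, and an operator with empty wavefront set is smoothing.
\item[(M2)] \emph{Ellipticity.} If $B,B'\in\Psi^m$ and $B$ is elliptic on $\WF(B')$, then $\|B'v\|_0\le C(\|Bv\|_0+\|v\|_{-1})$. For a distribution $u$ we have $\WF(Bu)\subset\WF(u)$, and the two sets agree where $B$ is elliptic.
\item[(M3)] \emph{Norms.} If $B\in\Psi^0$ and $\sup|\sigma(B)|<c$, then $\|Bv\|_0\le c\|v\|_0+C_N\|v\|_{-N}$ for every $N$.
\item[(M4)] \emph{Change of variables.} Put $U_tv:=v\circ\varphi_{-t}$ and $\Phi_t(x,\xi):=(\varphi_t(x),\xi\circ d\varphi_t(x)^{-1})$. If $B\in\Psi^m$, then $U_{-t}BU_t\in\Psi^m$ has principal symbol $\sigma(B)\circ\Phi_t$ and wavefront set $\Phi_{-t}\WF(B)$.
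\item[(M5)] \emph{Products.} If $\WF(u)\cap\WF(v)=\emptyset$, then the distribution $u\bar v$ is defined and obeys the Leibniz rule. In particular $\langle Xu,v\rangle=-\langle u,Xv\rangle$, as $X$ preserves $\Omega$.
\end{itemize}

\subsection{The flow and its resolvent}
The operator $X$ is elliptic outside $\Sigma:=\{\xi(X)=0\}=E_u^*\oplus E_s^*$. Dualising the Anosov estimates gives $C,\nu>0$ such that
\begin{equation}\label{eq:anosov}
|\Phi_{-t}\eta|\le Ce^{-\nu t}|\eta|\ \text{ on }E_u^*,\qquad
|\Phi_{-t}\eta|\ge C^{-1}e^{\nu t}|\eta|\ \text{ on }E_s^*,\qquad t\ge0.
\end{equation}
The group $U_t=e^{-tX}$ is unitary on $L^2$. For $\eps>0$ set
\[
R_\eps:=(X+\eps)^{-1}=\int_0^\infty e^{-\eps t}U_t\,dt,\qquad \|R_\eps\|_{L^2\to L^2}\le\eps^{-1}.
\]
Its adjoint $R_\eps^*$ is the same operator for the field $-X$. Let $\Pi$ be the orthogonal projection onto the invariant functions in $L^2$. It commutes with $R_\eps$, and the spectral theorem gives the mean ergodic theorem in the form
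\begin{equation}\label{eq:mean}
\eps R_\eps\to\Pi\quad\text{and}\quad\eps R_\eps^*\to\Pi\quad\text{strongly on $L^2$, as }\eps\to0.
\end{equation}

We call a self-adjoint $P\in\Psi^0$ with $0\le\sigma(P)\le1$ a \emph{cutoff for $X$} if
\[
\WF(P)\cap E_u^*=\emptyset,\qquad\WF(1-P)\cap E_s^*=\emptyset.
\]
By (M1), for any covector outside $E_u^*$ there is a cutoff that is elliptic there. Reversing the flow exchanges $E_u^*$ and $E_s^*$, so \emph{$P$ is a cutoff for $X$ exactly when $1-P$ is a cutoff for $-X$}.

\section{The resolvent at zero}\label{sec:resolvent}

In this section we prove Theorem \ref{thm:scalar}. The dimension of $M$ is arbitrary, and $P$ always denotes a cutoff for $X$.

\subsection{Regularity away from $E_u^*$}

\begin{lemma}\label{lem:step}
For each integer $k\ge1$ there are $T,C>0$ such that
\[
\|PU_Tv\|_k\le\tfrac12\|Pv\|_k+C\big(\|X^kv\|_0+\|v\|_{-1}\big),\qquad v\in C^\infty(M).
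\]
\end{lemma}

\begin{proof}
The closed cone $\WF(P)\cap\Sigma$ misses $E_u^*$. By compactness, the $E_s^*$ component of any $\eta$ in this cone has length at least $c|\eta|$, for a fixed $c>0$. By \eqref{eq:anosov}, as $T\to\infty$ the direction of $\Phi_{-T}\eta$ approaches $E_s^*$ and $|\Phi_{-T}\eta|/|\eta|\to\infty$, both uniformly in $\eta$. We can therefore fix $T$ with
\begin{equation}\label{eq:T}
\Phi_{-T}\eta\notin\WF(1-P)\quad\text{and}\quad|\Phi_{-T}\eta|\ge4|\eta|\qquad\text{for all }\eta\in\WF(P)\cap\Sigma.
\end{equation}
Let $B:=U_{-T}\Lambda^kPU_T\Lambda^{-k}$. Since $U_{-T}$ is unitary, $\|PU_Tv\|_k=\|B\Lambda^kv\|_0$. By (M4), $B\in\Psi^0$ and
\[
\WF(B)\subset\Phi_{-T}\WF(P),\qquad\sigma(B)(\xi)=\sigma(P)(\Phi_T\xi)\,\frac{|\Phi_T\xi|^k}{|\xi|^k}.
\]
As $\Sigma$ is invariant, \eqref{eq:T} shows that it is disjoint from the closed cone
\[
K:=\big\{\xi\in\WF(B):\ \xi\in\WF(1-P)\ \text{ or }\ |\sigma(B)(\xi)|\ge\tfrac13\big\}.
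\]
Take $Z$ as in (M1) with $K_0=K$ and $K_1=\Sigma$, and write
\[
B\Lambda^kv=ZB\Lambda^kPv+ZB\Lambda^k(1-P)v+(1-Z)B\Lambda^kv.
\]
We have $|\sigma(ZB)|\le\frac13$, so by (M3) the first term has $L^2$ norm at most $\frac12\|Pv\|_k+C\|v\|_{-1}$. The operator in the second term is smoothing, because $\WF(Z)\cap\WF(B)\cap\WF(1-P)=\emptyset$. The operator in the third term has order $k$, and $X^k$ is elliptic on its wavefront set. By (M2), that term has norm at most $C(\|X^kv\|_0+\|v\|_{-1})$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
For each integer $k\ge1$ there is $C>0$ such that, for all $\eps>0$ and $f\in C^\infty(M)$, we have $PR_\eps f\in H^k$ and
\begin{equation}\label{eq:key}
\|PR_\eps f\|_k\le C\big(\|f\|_k+\|R_\eps f\|_{-1}\big).
\end{equation}
The same holds with $(1-P)R_\eps^*$ on the left and $R_\eps^*$ on the right.
\end{lemma}

\begin{proof}
With $T$ from Lemma \ref{lem:step}, let $v_n:=\int_0^{nT}e^{-\eps t}U_tf\,dt$. These functions are smooth, converge to $R_\eps f$ in $L^2$, and satisfy $v_{n+1}=v_1+e^{-\eps T}U_Tv_n$. Clearly $\|v_1\|_k\le C\|f\|_k$. Integrating by parts in $t$, with $g:=X^{k-1}f$, we find
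\[
X^kv_n=g-e^{-\eps nT}U_{nT}g-\eps\int_0^{nT}e^{-\eps t}U_tg\,dt,
\]
so $\|X^kv_n\|_0\le2\|g\|_0\le C\|f\|_k$. Lemma \ref{lem:step} now gives
\[
\|Pv_{n+1}\|_k\le\tfrac12\|Pv_n\|_k+C\big(\|f\|_k+\|v_n\|_{-1}\big),
\]
with $C$ independent of $\eps$ and $n$. Hence $\limsup_n\|Pv_n\|_k\le2C(\|f\|_k+\|R_\eps f\|_{-1})$, and \eqref{eq:key} follows by weak compactness in $H^k$. The last assertion is \eqref{eq:key} for $-X$.
\end{proof}

\begin{lemma}\label{lem:ergodic}
The operator $\Pi$ is the projection onto the constants.
\end{lemma}

\begin{proof}
Let $f$ be smooth. Multiply \eqref{eq:key} by $\eps$ and let $\eps\to0$. By \eqref{eq:mean}, $P\Pi f\in H^k$ for every $k$. Using $R_\eps^*$ instead, $(1-P)\Pi f\in H^k$ for every $k$. Thus $s:=\Pi f$ is a smooth invariant function. It satisfies $ds(w)=ds(d\varphi_tw)$ for all $t$. Letting $t\to\pm\infty$ shows that $ds$ vanishes on $E_s$ and on $E_u$. Also $ds(X)=0$, so $s$ is constant. Smooth functions are dense in $L^2$, and the lemma follows.
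\end{proof}

\subsection{A uniform bound}
Put $S_\eps:=R_\eps(1-\Pi)$ and $\rho(\eps):=1+\|S_\eps\|_{H^1\to H^{-1}}$. This number is finite. By duality it does not change if $S_\eps$ is replaced by $S_\eps^*=R_\eps^*(1-\Pi)$.

\begin{prop}\label{prop:bounded}
The function $\rho(\eps)$ is bounded as $\eps\to0$.
\end{prop}

\begin{proof}
Let $0<\delta<\eps$, and let $f,g$ be smooth with $\|f\|_1,\|g\|_1\le1$. Set $u:=S_\delta f$ and $v:=S_\eps^*g$. Lemma \ref{lem:resolvent} with $k=1$, applied to $(1-\Pi)f$ and $(1-\Pi)g$, gives
\[
\|Pu\|_1+\|u\|_{-1}\le C\rho(\delta),\qquad\|(1-P)v\|_1+\|v\|_{-1}\le C\rho(\eps).
\]
Consequently
\[
|\langle S_\eps S_\delta f,g\rangle|=|\langle Pu,v\rangle+\langle u,(1-P)v\rangle|\le C_0\,\rho(\eps)\rho(\delta),
\]
with $C_0$ independent of $\eps$ and $\delta$. The resolvent identity $S_\delta=S_\eps+(\eps-\delta)S_\eps S_\delta$ therefore implies
\begin{equation}\label{eq:absorb}
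\rho(\delta)\le\rho(\eps)+C_0\,\eps\rho(\eps)\,\rho(\delta).
\end{equation}
By \eqref{eq:mean}, the operators $\eps S_\eps$ tend to zero strongly on $L^2$, and their norms are at most one. So they tend to zero uniformly on the unit ball of $H^1$, which is precompact in $L^2$. This means that $\eps\rho(\eps)\to0$. Fix $\eps$ with $C_0\eps\rho(\eps)\le\frac12$. Then \eqref{eq:absorb} gives $\rho(\delta)\le2\rho(\eps)$ for all $\delta<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
(1) By Lemma \ref{lem:ergodic}, $\Pi f=0$. By Proposition \ref{prop:bounded}, $R_\eps f$ then converges weakly in $H^{-1}$ to some $h$ along a sequence $\eps\to0$. Passing to the limit in $(X+\eps)R_\eps f=f$ gives $Xh=f$. By \eqref{eq:key}, $Ph\in H^k$ for every $k$ and every cutoff $P$. Each covector outside $E_u^*$ is an elliptic point of some cutoff, so $\WF(h)\subset E_u^*$.

(2) Let $g$ be smooth with $\Pi g=0$. Part (1) for $-X$ provides $v\in\D_{E_s^*}(M)$ with $Xv=g$. By (M5), $\langle h,g\rangle=-\langle Xh,v\rangle=0$. As $g$ was arbitrary, $h$ is constant.
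\end{proof}

\section{Resonant spaces}\label{sec:resonant}

From now on $\dim M=3$. Contracting $a\wedge\Omega=0$ with $X$ gives
\begin{equation}\label{eq:wedge}
a\wedge\omega=a(X)\,\Omega\qquad\text{for every 1-form }a.
\end{equation}

\subsection{$\Res_0(0)$ and $\Res_2(0)$}

\begin{lemma}\label{lem:02}
We have $\Res_0(0)=\C$ and $\Res_2(0)=\C\omega$.
\end{lemma}

\begin{proof}
The first equality is Theorem \ref{thm:scalar}(2). The 2-forms killed by $\iota_X$ form the line bundle spanned by $\omega$. So $u\in\D_{E_u^*}(M;\Omega^2)$ with $\iota_Xu=0$ equals $h\omega$ for some $h\in\D_{E_u^*}(M)$. By \eqref{eq:wedge}, $\iota_Xdu=(Xh)\,\omega$, and this vanishes exactly when $h$ is constant.
\end{proof}

\subsection{$\Res_1(0)$}
Consider the following space of classes of smooth forms, and the following linear functional on it:
\[
W:=\{a\in C^\infty(M;\Omega^1):\ da\in\C\omega\}\big/dC^\infty(M),\qquad\ell([a]):=\int_Ma(X)\,\Omega=\int_Ma\wedge\omega.
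\]
The functional is well defined because $\omega$ is closed.

\begin{lemma}\label{lem:iso}
The space $\Res_1(0)$ is isomorphic to $\ker\ell$.
\end{lemma}

\begin{proof}
For $[a]\in\ker\ell$, Theorem \ref{thm:scalar} gives $h\in\D_{E_u^*}(M)$ with $Xh=-a(X)$, unique up to a constant. The form $a+dh$ depends only on $[a]$, and does so linearly. It lies in $\Res_1(0)$, since $\iota_X\omega=0$. If $a+dh=0$, then $h$ is smooth and $[a]=0$. Thus $[a]\mapsto a+dh$ is injective.

Now let $u\in\Res_1(0)$. Then $du\in\Res_2(0)=\C\omega$. The distribution $d^*u$ is orthogonal to the kernel of the Laplacian $d^*d$, so we can solve $d^*dh=d^*u$. By (M2), $h\in\D_{E_u^*}(M)$. The form $a:=u-dh$ has $d^*a=0$ and $da=du\in\C\omega$. Since $d+d^*$ is elliptic, $a$ is smooth. Finally $\iota_Xu=0$ reads $Xh=-a(X)$, and integrating this gives $\ell([a])=0$. So $u$ is the image of $[a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
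By Lemmas \ref{lem:02} and \ref{lem:iso}, it remains to find $\dim\ker\ell$. If $[\omega]\ne0$, then $W=H^1(M;\C)$, and $\ell\ne0$ by Poincar\'e duality. The kernel has dimension $b_1(M)-1$. If $\omega=d\tau$, then $W=H^1(M;\C)\oplus\C[\tau]$. By Stokes' theorem $\ell$ vanishes on the first summand, while $\ell([\tau])=\mathcal H(X)$. The kernel has dimension $b_1(M)$ if $\mathcal H(X)\ne0$, and $b_1(M)+1$ otherwise.
\end{proof}

\section{Flat unitary twists}\label{sec:twists}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
\emph{Step 1: sections.} Let $X$ act on sections of $\E$ as $\iota_Xd_A$. The group $U_t=e^{-tX}$ is now parallel transport along the flow, and it is unitary on $L^2$. Take $\Lambda=(1+d_A^*d_A)^{1/2}$, and use pseudodifferential operators on $\E$ with scalar principal symbols. Facts (M1)--(M5) remain true. For (M4), note that locally $U_t$ is a pullback followed by a smooth invertible matrix function, and conjugation by the latter changes neither a scalar symbol nor a wavefront set. Lemmas \ref{lem:step} and \ref{lem:resolvent} thus hold with the same proofs.

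In Lemma \ref{lem:ergodic} we again obtain a smooth section $s$ with $\iota_Xd_As=0$. By flatness, $(\iota_Xd_A+d_A\iota_X)d_As=0$. So $d_As(d\varphi_tw)$ is parallel along the orbit and has constant length, and as before $d_As=0$. Hence $\Pi$ is the projection onto the finite-dimensional space $H^0_A$ of parallel sections. In particular it is smoothing. The proofs of Proposition \ref{prop:bounded} and Theorem \ref{thm:scalar} now apply unchanged. They show that for smooth $f$ with $\Pi f=0$ the equation $Xh=f$ has a solution in $\D_{E_u^*}(M;\E)$, and that the kernel of $X$ on this space is $H_A^0$.

\emph{Step 2: degrees $0$ and $2$.} As in Lemma \ref{lem:02}, $\Res_{0,A}(0)=H_A^0$ and $\Res_{2,A}(0)=H^0_A\,\omega$. If $Xh=s\in H_A^0$, then $\|s\|_0^2=-\langle h,Xs\rangle=0$. This is semisimplicity in degree $0$. Degree $2$ follows from $\iota_Xd_A(h\omega)=(Xh)\,\omega$.

\emph{Step 3: degree $1$.} The proof of Lemma \ref{lem:iso}, with $d_A$ in place of $d$, identifies $\Res_{1,A}(0)$ with the kernel of
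\[
\ell\colon W_A:=\{a\in C^\infty(M;\Omega^1\otimes\E):\ d_Aa\in H^0_A\,\omega\}\big/d_AC^\infty(M;\E)\longrightarrow H_A^0,\qquad\ell([a]):=\Pi(a(X)).
\]
Parallel sections have constant pointwise inner products. So for $s\in H_A^0$ and a scalar 1-form $\theta$, \eqref{eq:wedge} gives
\begin{equation}\label{eq:ell}
\Pi(\theta(X)s)=\frac{s}{\vol(M)}\int_M\theta\wedge\omega.
\end{equation}

Suppose $[\omega]\ne0$. If $d_Aa=s\omega$ with $s\in H_A^0$, then $d\langle a,s\rangle_\E=|s|^2\omega$, which forces $s=0$. Thus $W_A=H_A^1$. Taking $\theta$ closed with $\int_M\theta\wedge\omega\ne0$ in \eqref{eq:ell} shows that $\ell$ is onto. Its kernel has dimension $b_1(M,\E)-b_0(M,\E)$.

Suppose $\omega=d\tau$. Then $W_A=H_A^1\oplus H_A^0\,\tau$. If $d_Aa=0$ and $s\in H_A^0$, the 1-form $\langle a,s\rangle_\E$ is closed, so $\langle a(X),s\rangle=\int_M\langle a,s\rangle_\E\wedge d\tau=0$. Hence $\ell$ vanishes on $H^1_A$. By \eqref{eq:ell}, $\ell([s\tau])=\mathcal H(X)s/\vol(M)$. The kernel has dimension $b_1(M,\E)$ if $\mathcal H(X)\ne0$, and $b_1(M,\E)+b_0(M,\E)$ otherwise.
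\end{proof}

\end{document}
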